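\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lp}{\ell_{\pp}}
\newcommand{\pra}{\mbox{\textsc{Pr-makespan}}}
\newcommand{\prb}{\mbox{\textsc{Pr-SantaClaus}}}
\newcommand{\prc}{\mbox{\textsc{Pr-norm}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost optimal approximation schemes for scheduling\\ on a stochastic number of machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-stage scheduling problems in which jobs are packed into unsplittable bags, the number of identical machines is then drawn from a known distribution, and the bags are assigned to the machines. Epstein and Levin gave EPTAS's for the expected makespan, the expected minimum load, and the expected $\lp$ norm of the loads. Their running time bounds are at least doubly exponential in $1/\eps$. We determine the correct dependence on $\eps$, up to lower order factors in the exponent. For the first two objectives we give schemes with running time $2^{O(\eps^{-2}\log^3(1/\eps))}+|I|^{O(1)}$. We prove that under the Satisfiability Hypothesis, time $2^{O(\eps^{-2+\eta})}\cdot|I|^{O(1)}$ is impossible for every $\eta>0$. Thus these two problems are harder than their deterministic versions, where the exponent is almost linear in $1/\eps$. For the $\lp$ norm we give a scheme with running time $2^{O(\eps^{-1/2}\log^2(1/\eps))}+|I|^{O(1)}$, which almost matches the known lower bound for a deterministic number of machines.
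\end{abstract}

{Keywords: Approximation schemes; Two-stage stochastic optimization; Multiprocessor scheduling; Conditional lower bounds.}

\section{Introduction}
We study scheduling on identical machines when the jobs must be bundled before the number of machines is known. The model is due to Buchem et al.~\cite{BEKSW}. An input $I$, of encoding length $|I|$, consists of $n$ jobs with positive rational sizes $p_1,\ldots,p_n$, an integer $m$, and probabilities $q_1,\ldots,q_m$ whose sum is $1$. In the first stage we choose a {\em partition} of the jobs into $m$ bags, some of which may be empty. The size $p(A)$ of a bag $A$ is the total size of its jobs. With probability $q_k$ there are $k$ machines in the second stage, and this event is called {\em scenario $k$}. A {\em solution} consists of a partition and, for every scenario, an assignment of the bags to the machines. The {\em load} of a machine is the total size of its bags.

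We use the names of \cite{EL} for the three objectives. In \pra\ we minimize the expected maximum load. In \prb\ we maximize the expected minimum load. In \prc\ we minimize the expected $\lp$ norm of the load vector, for a fixed rational $\pp>1$. The optimal value is denoted by $\opt$. The {\em value of a partition} is the value obtained by assigning its bags optimally in every scenario. The case $q_m=1$ is the classic deterministic problem.

\paragraph{An overview of our results.}
An approximation scheme finds, for any given $\eps>0$, a solution whose value is within a factor of $1+\eps$ of $\opt$. It is an EPTAS if it runs in time $f(\eps)\cdot|I|^{O(1)}$. Epstein and Levin \cite{EL} designed an EPTAS for each of the three problems. They solve integer programs whose dimension is exponential in $1/\eps$ for \pra, and doubly exponential for the other two problems. The resulting bounds on $f$ are doubly and triply exponential, respectively. The table lists our bounds on $\log f$.

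\begin{center}
\begin{tabular}{lll}
\hline
Problem & Upper bound & Excluded for every $\eta>0$\\
\hline
\pra, \prb & $O(\eps^{-2}\log^3\frac1\eps)$ (Theorem \ref{thm:upper}) & $O(\eps^{-2+\eta})$ (Theorem \ref{thm:lower})\\
\prc & $O(\eps^{-1/2}\log^2\frac1\eps)$ (Theorem \ref{thm:norm}) & $O(\eps^{-1/2+\eta})$ (known \cite{CTV})\\
\hline
\end{tabular}
\end{center}

Our main result is the lower bound in the first row. It assumes the {\em Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH}, in the following form: there is no $\eta>0$ such that 3-SAT with $S$ clauses can be decided in time $2^{O(S^{1-\eta})}$. This is weaker than the Exponential Time Hypothesis (ETH), and it is not affected by the recently announced refutations of ETH (see \cite{MIT}). The lower bound also excludes time $|I|^{O(\eps^{-1+\eta})}$, while we show that time $(m/\eps)^{O(\eps^{-1}\log(1/\eps))}\cdot|I|^{O(1)}$ is attainable. In all cases a factor of $(1/\eps)^{o(1)}$ remains between the exponents of the upper and lower bounds.

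In Section \ref{sec:pre} we show, for all three objectives, that the relevant sizes lie in a range whose ratio is polynomial in $1/\eps$. This replaces the shifting arguments of \cite{EL}, which leave an exponential ratio. Sections \ref{sec:bottleneck} and \ref{sec:norm} contain the schemes, and Section \ref{sec:lower} contains the lower bound.

\paragraph{Related work.}
Bundling jobs for an unknown number of machines was proposed by Stein and Zhong \cite{SZ}, who compare with the best schedule in hindsight. Unknown speeds were considered in \cite{Eberle,MS}. Buchem et al.~\cite{BEKSW} gave PTAS's for \pra\ and \prb, the former with running time $(n/\eps)^{O(1/\eps^2)}$. We follow \cite{BEKSW,EL} in treating small bags as sand. From \cite{EL} we also take the merging of small jobs, the histogram of scenarios, and the template-configuration integer program.

The deterministic problems have classic schemes \cite{HS,Woe,AAWY}. Jansen, Klein and Verschae \cite{JKV} reduced the exponent to $\eps^{-1}\log^{O(1)}(1/\eps)$, and for the makespan it is now $O(\eps^{-1}\log(1/\eps))$ \cite{Jansen}. The reduction of Chen, Jansen and Zhang \cite{CJZ} excludes the exponent $\eps^{-1+\eta}$ under SH (see \cite{Jansen}). As far as we know, this was also the best lower bound for \pra.

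For the deterministic $\lp$ norm problem, Chen, Tao and Verschae \cite{CTV} obtained the exponent $\eps^{-1/2}\log^{O(1)}(1/\eps)$. Their observation that first order errors can be canceled is the starting point of Section \ref{sec:norm}. They also excluded the exponent $\eps^{-1/2+\eta}$. This result is stated under ETH, but its proof gives a saving of a fixed power in the exponent for a gap version of 3-SAT, so it is of the same kind as ours. We do not reprove it.

Our reduction uses several known tools: short PCPs \cite{BS,Dinur}, routing of constraints through a network as in \cite{PS}, and Behrend's convexity argument \cite{Behrend}. Labels with unique sums were used for scheduling in \cite{CJZ,CTV}. Doubling equations are common in lower bounds for integer programs, for example \cite{JKL}.

\section{Preprocessing steps}\label{sec:pre}
In Sections \ref{sec:pre}--\ref{sec:norm} we assume that $1/\sqrt\eps$ is an integer of at least $10$. It suffices to obtain the ratio $1+O(\eps)$, and we call such a solution or partition {\em near optimal}. If $n\le m$, then it is optimal to give every job its own bag, so we assume that $n>m$.

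Each scheme computes a list of partitions that contains a near optimal one. This is sufficient for the following reason. If $q_m=1$, a partition is evaluated by putting every bag on its own machine, so we obtain a scheme for the deterministic problem. For general $q$, we apply this deterministic scheme to the bags of every listed partition in every scenario, and keep the best solution. A running time $f(\eps)\cdot|I|^{O(1)}$ is at most $f(\eps)^2+|I|^{O(1)}$.

We use the algorithm of Eisenbrand and Weismantel \cite{EW}. Given a system $Ax=b$ with $r$ rows, $N$ columns, and integer entries of $A$ of absolute value at most $\Delta$, it finds a non-negative integer solution, if one exists, in time $(r\Delta)^{O(r)}\cdot \mathrm{poly}(N,\|b\|_\infty)$. Inequalities are handled by slack variables.

\paragraph{The water level.}
Let $\lambda_k$ be the largest $t$ such that $\sum_j\min\{p_j,t\}\ge kt$. Equality holds for $t=\lambda_k$, and $\lambda_1\ge\cdots\ge\lambda_m>0$. We write $\lambda=\lambda_m$ and call it the {\em water level}. Whenever the jobs are divided into $k$ sets, some set has size at most $\lambda_k$, because the smallest size $t$ satisfies the defining inequality. If $h$ jobs are larger than $\lambda$, then the other jobs have total size $(m-h)\lambda$, and $h<m$ since $n>m$. Let $\nu_k=k^{1/\pp}$ for \prc, and $\nu_k=1$ for the other problems.

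\begin{lemma}\label{lem:level}
We have $\opt\ge\frac14\sum_k q_k\nu_k\lambda_k$. Hence, changing every load in every scenario $k$ by $O(\eps\lambda_k)$ changes the value of a solution by $O(\eps)\cdot\opt$.
\end{lemma}
\begin{proof}
The total size is at least $k\lambda_k$, which proves the bound for the two minimization problems.

For \prb, note that items of size at most $t$ and total size $rt$ can be divided into $r$ sets with sizes in $[t/2,2t]$. To see this, add the items in non-increasing order, each to a smallest set, and let $\mu\le t$ be the final minimum. Every set has size at most $\mu+t$, and a set with two or more items has size at most $2\mu$. So $\mu<t/2$ would make the total smaller than $rt$.

Give each of the $h$ jobs larger than $\lambda$ its own bag, and divide the others into $m-h$ bags with sizes in $[\lambda/2,2\lambda]$. If $\lambda_k\le2\lambda$, this partition obtains at least $\lambda/2\ge\lambda_k/4$ in scenario $k$. Otherwise, the bags larger than $\lambda_k$ are single jobs. We give them their own machines and divide the other bags as above with $t=\lambda_k$, obtaining at least $\lambda_k/2$.
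\end{proof}

\begin{lemma}\label{lem:sand}
Items of size at most $\gamma$ and total size $s_1+\cdots+s_r$, where $s_i\geq0$, can be divided into $r$ sets such that the size of set $i$ is within $\gamma$ of $s_i$, and set $i$ is empty if $s_i=0$. Consequently, if every bag of a partition $\mathcal B'$ has size at most $\gamma$ or is contained in a bag of a partition $\mathcal B$, then every schedule of $\mathcal B$ yields a schedule of $\mathcal B'$ in which all loads change by at most $\gamma$.
\end{lemma}
\begin{proof}
Lay the items consecutively on a line, cut the line into half-open intervals of lengths $s_i$, and assign every item according to its left endpoint. For the second claim, put every bag larger than $\gamma$ on the machine of the bag that contains it, and let $s_i$ be the load still missing on machine $i$.
\end{proof}

\paragraph{Eliminating small jobs.}
As long as two jobs are smaller than $\eps^2\lambda$, we unite them. If one such job remains, we delete it, and at the end we add it to an arbitrary bag. The water level does not increase, so in the new instance all sizes are at least $\eps^2$ times the water level.

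\begin{lemma}\label{lem:glue}
A near optimal solution for the new instance gives a near optimal solution for the original one.
\end{lemma}
\begin{proof}
Restoring the deleted job changes a load by less than $\eps^2\lambda$. By Lemma \ref{lem:level}, it remains to show that the optimum becomes worse by a factor of at most $1+O(\eps)$. In an optimal partition, unite pairs of non-empty bags smaller than $\eps\lambda$ as long as possible. Add the last such bag, if there is one, to another non-empty bag. By Lemma \ref{lem:sand}, loads change by $O(\eps\lambda)$. Now remove the jobs smaller than $\eps^2\lambda$ from the bags, refill the bags with the jobs formed from them using Lemma \ref{lem:sand}, and drop the deleted job. Empty bags stay empty. Every other bag had size at least $\eps\lambda$ and changes by at most $3\eps^2\lambda$, that is, by a factor in $[1-3\eps,1+3\eps]$.
\end{proof}

\paragraph{Bounding bag sizes.}
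Let $U=8\lambda/\eps$. The next lemma holds for every instance with $n>m$.

\begin{lemma}\label{lem:cap}
There is a near optimal partition in which every bag with two or more jobs has size at most $U$.
\end{lemma}
\begin{proof}
Start with an optimal partition. As long as some bag $A$ violates the claim, let $j$ be its smallest job and apply one of two steps. Note that $p(A)-p_j>U/2$.
\begin{enumerate}
\item If $p_j\le\lambda$, move $j$ to a smallest bag $S$. We have $p(S)\le\lambda$.
\item If $p_j>\lambda$, then $A$ contains two of the $h$ jobs larger than $\lambda$. So at least $m-h+1\ge2$ bags contain no such job, and their total size is at most $(m-h)\lambda$. The two smallest of them, $S'$ and $S$, satisfy $p(S')\le\lambda$ and $p(S)+p(S')\le2\lambda$. Remove $j$ from $A$, and replace $S$ and $S'$ by $S\cup S'$ and $\{j\}$, respectively.
\end{enumerate}
The number of jobs in violating bags decreases, so the process ends. At all times, every bag has size at most $2\lambda$ or is contained in an original bag. By Lemmas \ref{lem:level} and \ref{lem:sand}, the scenarios with $\lambda_k\ge\lambda/\eps$ contribute a total loss of $O(\eps)\cdot\opt$.

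Consider a scenario with $\lambda_k<\lambda/\eps$, so that $U>8\lambda_k$. We show that no step harms it. Moving an amount $\Delta\geq0$ from a load $X$ to a load $Y\le X-\Delta$ is called a {\em transfer}. A transfer does not harm any of the three objectives. Before the step, take an optimal schedule that minimizes the sum of squared loads among the optimal schedules, and put the empty bags on a least loaded machine. A machine with a bag of size at most $2\lambda$ has load at most $\lambda_k+2\lambda\le3\lambda_k$. Otherwise, moving that bag to a least loaded machine would be a transfer that reduces the sum of squares.

Keep every modified bag on its machine. The machine of $A$ retains a load above $U/2>4\lambda_k$. Hence the first step is a transfer of $p_j$ to the machine of $S$. The second step is a transfer of $p(S')$ to the machine of $S$, followed by a transfer of $p_j-p(S')$ to the machine of $S'$, whose load is then at most $4\lambda_k$.
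\end{proof}

\section{An EPTAS for the makespan and Santa Claus problems}\label{sec:bottleneck}
We assume that $p_j\ge\eps^2\lambda$ for all $j$, and we let $\mathcal B^*$ be the partition of Lemma \ref{lem:cap}. A partition is {\em capped} if its bags with two or more jobs have size at most $2U$. Let $\Gamma=\lambda/\eps^2$.

\paragraph{Removing easy scenarios.}
By Lemma \ref{lem:sand}, the values of two capped partitions in any scenario differ by at most $2U=16\eps\Gamma$. We will only list capped partitions, so by Lemma \ref{lem:level} we may ignore the scenarios with $\lambda_k>\Gamma$. The remaining scenarios form an interval $[k_0,m]$.

For \prb, the value in a remaining scenario is at most $\lambda_k\le\Gamma$, so we may reduce all larger job sizes to $\Gamma$. For \pra, if some job is larger than $\Gamma$, then $\opt>\Gamma$ and every capped partition is near optimal. In this case we use the partition from the proof of Lemma \ref{lem:level}. Otherwise, list scheduling of the bags of a capped partition gives a makespan of at most $\lambda_k+\Gamma\le2\Gamma$ in every remaining scenario.

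\paragraph{Rounding job sizes and bag sizes.}
The {\em grid} consists of the numbers $(1+\eps)^i\lambda$, for integers $i$, that lie in $[\eps^2\lambda/2,3\Gamma]$. It has $d=O(\eps^{-1}\log\frac1\eps)$ points. We round the job sizes down to the grid, and let $n_g$ be the number of jobs of rounded size $g$. A {\em template} $t$ is a non-empty multiset of rounded sizes, with $t_g$ copies of $g$, that is a single job or has total size at most $U$. The {\em class} of a template is its total size, rounded down to the grid. A partition built from templates is capped. Replacing the size of every bag by its class changes all loads by a factor of at most $(1+\eps)^2$, and from now on we measure loads in this way.

\paragraph{Guessing a histogram.}
Let $w_k$ be the value of $\mathcal B^*$ in scenario $k\in[k_0,m]$. For \pra\ it is rounded up to the grid. For \prb\ it is rounded down to the grid, unless it is zero. In both cases $w_k$ is non-increasing in $k$.

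Let $K$ consist of $k_0$, $m$, and every $k\in[k_0,m]$ for which $(\sum_{i<k}q_i,\sum_{i\le k}q_i]$ contains a multiple of $\eps^3$. We guess $w_k$ for all $k\in K$. Since $|K|\le\eps^{-3}+2$ and the sequence is monotone, there are $2^{O(d\log(1/\eps))}$ guesses.

\begin{lemma}\label{lem:hist}
For the correct guess, a partition built from templates is near optimal if its value in every scenario $k\in K$ is at least as good as $w_k$.
\end{lemma}
\begin{proof}
Let $k'<k''$ be consecutive elements of $K$. The scenarios strictly between them have total probability at most $\eps^3$. By monotonicity, in such a scenario $k$ the partition obtains at most $w_{k'}$ for \pra, and at least $w_{k''}$ for \prb. This is worse than $w_k$ by at most $w_{k'}-w_{k''}$. The total loss telescopes to at most $\eps^3\cdot3\Gamma=3\eps\lambda\le12\eps\cdot\opt$.
\end{proof}

Among the scenarios of $K$ with the same positive guessed value, it suffices to keep the smallest one for \pra, and the largest one for \prb. This leaves a set $K'$ of at most $d$ scenarios.

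\paragraph{The template-configuration integer program.}
A {\em configuration} for $k\in K'$ is a multiset $c$ of classes, with $c_g$ copies of $g$. Its total is at most $w_k$ for \pra, and it lies in $[w_k,w_k+\Gamma]$ for \prb. We use a variable $y_t$ for every template, a variable $x_{c,k}$ for every configuration of every $k\in K'$, and the constraints
\begin{align*}
&\sum_t y_t\le m, && \sum_t t_g\,y_t=n_g\quad\forall g,\\
&\sum_c x_{c,k}=k\quad\forall k\in K', && \sum_c c_g\,x_{c,k}=\sum_{t\text{ of class }g}y_t\quad\forall k\in K',\ \forall g.
\end{align*}
For \prb\ the last equality is replaced by $\le$, and unused bags are assigned arbitrarily. For the correct guess, $\mathcal B^*$ gives a non-negative integer solution. (For \prb, keep an inclusion-minimal set of bags that reaches $w_k$ on each machine.) Conversely, every such solution gives a partition that satisfies the condition of Lemma \ref{lem:hist}.

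The program has $O(d^2)$ rows, coefficients of absolute value $O(\eps^{-4})$, and $(1/\eps)^{O(d)}$ columns. Its right hand side is at most $n$. So it is solved in time $2^{O(d^2\log(1/\eps))}\cdot n^{O(1)}$.

Alternatively, we may guess the number of bags of $\mathcal B^*$ in every class, which determines all the values $w_k$. There are at most $(m+1)^d$ guesses, and a partition with these numbers is found by a program with $O(d)$ rows in the variables $y_t$. We have proved the following.

\begin{theorem}\label{thm:upper}
Each of \pra\ and \prb\ has an EPTAS that runs in time $2^{O(\eps^{-2}\log^3(1/\eps))}+|I|^{O(1)}$, and a scheme that runs in time $(m/\eps)^{O(\eps^{-1}\log(1/\eps))}\cdot|I|^{O(1)}$.
\end{theorem}

\section{An EPTAS for $\boldsymbol{\lp}$ norm minimization}\label{sec:norm}
Let $\delta=\sqrt\eps$. We will classify jobs and bags with precision $\delta$ only, and preserve the total size of every class. Constants in this section depend on $\pp$, and irrational values are computed to sufficient relative precision. For a vector $x$ of job sizes, $\opt(x)$ denotes the optimal cost with the given $m$ and $q$.

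\paragraph{Prices of jobs.}
Fix a solution for $x$. Let $V_k$ be its norm in scenario $k$, and let $W_k(j)$ be the load of the machine of job $j$ in this scenario. The {\em price} of $j$ is
$$g_j=\sum_k q_kV_k^{1-\pp}\,W_k(j)^{\pp-1}.$$
The cost of the solution equals $\sum_j g_jx_j$. By concavity of the $\pp$-th root, any $V'\geq0$ satisfies
\begin{equation}\label{eq:concave}
V'\le V_k+\tfrac1\pp V_k^{1-\pp}\left(V'^{\,\pp}-V_k^\pp\right).
\end{equation}

\begin{lemma}\label{lem:noise}
There is a constant $C$ such that replacing every $x_j$ by $(1+Y_j)x_j$, where $Y_j\in[-1,2]$, increases the cost of the solution by at most $\sum_j g_jx_j(Y_j+CY_j^2)$.
\end{lemma}
\begin{proof}
Choose $C$ such that $(1+Y)^\pp\le1+\pp(Y+CY^2)$ on $[-1,2]$. Suppose that the load of a machine changes from $W>0$ to $W'$. Convexity gives $(W'/W)^\pp\le\sum_j\frac{x_j}W(1+Y_j)^\pp$, where the sum is over the jobs of the machine. So $W'^{\,\pp}-W^\pp\le\pp W^{\pp-1}\sum_j x_j(Y_j+CY_j^2)$. Sum over the machines and apply (\ref{eq:concave}).
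\end{proof}

\paragraph{Averaging sizes.}
A {\em scale} is the set of jobs with sizes in $[2^i,2^{i+1})$, for an integer $i$. To {\em average} a scale of $N$ jobs, we sort it, and cut it after every $\max\{1,\lfloor\delta N\rfloor\}$ jobs and at all sizes that are multiples of $\delta2^i$. This gives $O(1/\delta)$ {\em groups}. Every size is then replaced by the mean of its group. The next lemma does not require $n>m$.

\begin{lemma}\label{lem:average}
Let $\bar x$ be obtained from $x$ by averaging some of its scales. Then $\opt(\bar x)\le(1+O(\eps))\opt(x)$. Moreover, a solution for $\bar x$ can be converted in polynomial time into a solution for $x$ whose cost is larger by a factor of at most $1+O(\eps)$.
\end{lemma}
\begin{proof}
Take an optimal solution for $x$, and fix the weights $q_kV_k^{1-\pp}$. By (\ref{eq:concave}), this solution also minimizes the weighted sum $\Phi$ of the $\pp$-th powers of all loads in all scenarios. Let $j,j'$ be two jobs with $x_j\le x_{j'}$, and let $\theta=x_{j'}/x_j$. We consider two modifications. In a scenario where the two jobs share a machine nothing changes, and the bounds below hold trivially.

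First, move $j$ to the bag of $j'$. In scenario $k$, the sum of the $\pp$-th powers increases by at most $x_j\left(\pp(2W_k(j'))^{\pp-1}-W_k(j)^{\pp-1}\right)$. Since $\Phi$ cannot decrease,
\begin{equation}\label{eq:move}
g_j\le\pp2^{\pp-1}g_{j'}.
\end{equation}
Second, suppose that $\Delta=x_{j'}-x_j>0$, and swap the two jobs. We have $W_k(j)+\Delta\le\theta W_k(j)$ and $W_k(j')-\Delta\ge W_k(j')/\theta$. So the increase is at most $\pp\Delta\left((\theta W_k(j))^{\pp-1}-(W_k(j')/\theta)^{\pp-1}\right)$, and therefore $g_{j'}\le\theta^{2(\pp-1)}g_j$.

After permuting jobs of equal size in the solution, $\ln g_j-2(\pp-1)\ln x_j$ is thus non-increasing along the sorted order. By (\ref{eq:move}), it drops by $O(1)$ along one scale. Hence $\ln g_j$ has total variation $O(1)$ along the scale, and $g_j$ has total variation $O(g_{\min})$, where $g_{\min}$ is the smallest price in the scale.

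Consider an averaged scale of $N$ jobs in $[2^i,2^{i+1})$. In each group the differences $\bar x_j-x_j$ sum to zero, and each has absolute value at most $\delta2^i$. A group with a non-zero difference has at most $\delta N$ jobs. Its contribution to $\sum_jg_j(\bar x_j-x_j)$ is thus at most $\delta^2N2^i$ times the variation of the prices in it. The whole scale contributes $O(\delta^2N2^ig_{\min})$, which is $O(\eps)$ times its share of $\sum_jg_jx_j$. Lemma \ref{lem:noise}, with $|Y_j|\le\delta$, gives the first claim.

For the second claim, compute prices $\tilde g_j$ of the given solution with relative error at most $\delta$. Within each group, put the true jobs in the places of the averaged ones, so that larger jobs get smaller prices $\tilde g_j$. By Chebyshev's sum inequality, $\sum_j\tilde g_j(x_j-\bar x_j)\le0$. Thus $\sum_jg_j(x_j-\bar x_j)\le\delta^2\sum_jg_j\bar x_j$, and we apply Lemma \ref{lem:noise} again.
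\end{proof}

\paragraph{Rounding job sizes.}
After Lemma \ref{lem:glue}, all sizes are at least $\eps^2\lambda$. We average all scales and round the sizes up to multiples of $u=\eps^3\lambda$. By Lemma \ref{lem:average}, it suffices to approximate this instance, and $\opt$ now denotes its optimum. Its water level is at most $2\lambda$. So Lemma \ref{lem:cap} gives a near optimal partition $\mathcal B^*$ in which bags with two or more jobs have size at most $16\lambda/\eps$.

Let $U'$ be the smallest power of $2$ above $16\lambda/\eps$. Jobs of size at least $U'$ are {\em huge}. They have their own bags in $\mathcal B^*$, and we give them their own bags too. Let $h$ be their number. The other jobs have $O(\delta^{-1}\log\frac1\eps)$ distinct sizes, and $n_\ell$ denotes the number of jobs of the $\ell$-th size.

\paragraph{Guessing the groups of bags.}
View the non-empty bags of $\mathcal B^*$ as the jobs of another instance. It has at most $m$ jobs, so its optimum is the value of $\mathcal B^*$. Average its scales below $U'$. This gives $r=O(\delta^{-1}\log\frac1\eps)$ groups. Let $N_i$ be the number of bags in group $i$, and let $a_i$ be their mean size, rounded up to a multiple of $u$. Let $z$ consist of the huge jobs and of $N_i$ copies of $a_i$ for every $i$. By Lemma \ref{lem:average}, $\opt(z)\le(1+O(\eps))\opt$.

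We guess $r$, every $a_i$, and for every $i$ a power $M_i$ of $1+\eps$ with $N_i\le M_i\le(1+\eps)N_i$. Since $(\ln 3m)^r\le 3m\cdot r!$, the number of guesses is $2^{O(r\log(1/\eps))}\cdot m$.

\paragraph{The template integer program.}
A {\em template} $t$ is now a multiset of sizes of jobs that are not huge, with $t_\ell$ copies of the $\ell$-th size and total size $s(t)<U'$. There is a variable $y_{t,i}$ whenever $|s(t)-a_i|\le2\delta a_i$. The constraints are
\begin{align*}
&\sum_{t,i}y_{t,i}\le m-h, && \sum_{t,i}t_\ell\,y_{t,i}=n_\ell\quad\forall\ell,\\
&\sum_ty_{t,i}\le\lfloor M_i\rfloor\quad\forall i, && \sum_t\frac{s(t)-a_i}u\,y_{t,i}\le0\quad\forall i.
\end{align*}
For the correct guess, $\mathcal B^*$ gives a non-negative integer solution.

\begin{lemma}
For the correct guess, every non-negative integer solution gives a partition of value at most $(1+O(\eps))\opt(z)$.
\end{lemma}
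\begin{proof}
Group $i$ of the new partition has at most $(1+\eps)N_i$ bags, and their mean size is at most $a_i$. If it has fewer than $N_i$ bags, add imaginary bags of size $a_i$. Divide the group into $N_i$ sets of one or two bags, and match these sets to the $N_i$ copies of $a_i$ in $z$ uniformly at random. In every scenario, a bag goes to the machine of its copy in a fixed optimal solution for $z$.

A copy $j$ of $a_i$ is replaced by a total size of $(1+Y_j)a_i$, where $\mathbb E[Y_j]\le\eps$. With probability at least $1-\eps$ it receives one bag, and then $|Y_j|\le2\delta$. Otherwise $0\le Y_j\le2$. So $\mathbb E[Y_j^2]\le8\eps$, and by Lemma \ref{lem:noise} the expected cost is at most $(1+O(\eps))\opt(z)$.
\end{proof}

The program has $O(\delta^{-1}\log\frac1\eps)$ rows, integer coefficients of absolute value $O(\eps^{-4})$, and $2^{O(\delta^{-1}\log^2(1/\eps))}$ columns. Solving it for every guess gives our second result.

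\begin{theorem}\label{thm:norm}
For every fixed $\pp>1$, \prc\ has an EPTAS that runs in time $2^{O(\eps^{-1/2}\log^2(1/\eps))}+|I|^{O(1)}$.
\end{theorem}

\section{A lower bound for the makespan and Santa Claus problems}\label{sec:lower}
We encode a formula with roughly $L^2$ clauses using jobs of integer sizes at most $L^{1+o(1)}$. A witness will consist of roughly $L$ integers of $L$ bits each. The first stage stores these integers as multiplicities of bag sizes. There are $L$ scenarios that test the witness. All of them apply the same linear system, each to a different window of the integers. A failed test costs only one unit of load in one scenario, so we use the PCP theorem to make many tests fail.

We rely on two known results.
\begin{itemize}
\item {\em Short PCPs} (\cite{BS,Dinur}, with the degree reduction of \cite{PY}). A 3-CNF formula $\varphi$ with $S$ clauses can be transformed in polynomial time into a 3-CNF formula $\psi$ with at most $S(\log S)^{O(1)}$ clauses, in which every variable occurs $O(1)$ times. If $\varphi$ is satisfiable, then so is $\psi$. Otherwise, every assignment falsifies a constant fraction of the clauses of $\psi$.
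\item {\em Routing} \cite{Benes}. Every permutation of $\{0,1\}^{D'}$ can be written, in time $2^{O(D')}$, as a product $\rho_1\circ\cdots\circ\rho_{2D'-1}$ of permutations. For every $r$ there is one coordinate such that $\rho_r$ changes no other coordinate of any point.
\end{itemize}

\subsection{One linear system for all tests}
The witness is an array of integers $X_{t,u}$, called {\em words}. Here $t$ is a {\em layer} and $u$ is an integer with $-L\le u<2L$. The words of a {\em fixed} layer are given, and the words of a {\em free} layer are to be chosen.

\begin{lemma}\label{lem:system}
There is a constant $\kappa$ such that the following objects can be computed from $\varphi$ in polynomial time:
\begin{itemize}
\item an integer $L=2^D$ with $L^2\le S(\log S)^{O(1)}$;
\item layers $1,\ldots,O(D)$, and words in $[0,2^L)$ for the fixed layers;
\item a set $Z$ of $O(D)$ pairs $(t,a)$ with $|a|<L$, in which every layer $t$ appears;
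\item a system $Ay=b$ with non-negative integer data, $\|b\|_\infty\le2^L$, and an {\em input variable} $y_z$ for every $z\in Z$.
\end{itemize}
They have the following two properties.
\begin{enumerate}
\item Every row and every column of $A$ has a sum in $[1,\kappa]$, and the column of an input variable has sum $1$. Every row has an {\em address} in $\{0,1\}^D$, and $O(D)$ rows have any given address. The addresses of two rows that share a variable differ in at most two coordinates.
\item Given non-negative free words, call $s\in\{0,\ldots,L-1\}$ {\em accepted} if the system has a non-negative integer solution with $y_{(t,a)}=X_{t,s+a}$ for all $(t,a)\in Z$. If $\varphi$ is satisfiable, then some choice of free words in $[0,2^L)$ makes every $s$ accepted. Otherwise, every choice leaves $\Omega(L/D)$ values of $s$ unaccepted.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L^2$ be the smallest power of $4$ that is at least the number of occurrences of literals in $\psi$. Identify the occurrences with distinct points $v=(s,i)$ of $\{0,1\}^D\times\{0,1\}^D$, where $s$ is also read as an integer. Let $\pi_1$ cyclically permute the occurrences of each variable, let $\pi_2$ cyclically permute the occurrences in each clause, and let $\pi_3=\pi_2^2$. Unused points are mapped to themselves.

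A Boolean function $f$ on the points gives a value to the variable of every occurrence. It {\em passes} at an occurrence $v$ if $f(v)=f(\pi_1v)$ and the values $f(v),f(\pi_2v),f(\pi_3v)$ satisfy the clause of $v$. It always passes at unused points. If $\psi$ is satisfiable, then some $f$ passes everywhere. Otherwise, every $f$ fails at $\Omega(L^2)$ points. Indeed, give each variable the value of one of its occurrences. Every falsified clause has a variable with an occurrence at which $f$ fails, and each point is charged by $O(1)$ clauses.

{\em Routing.} Write $\pi_e=\rho_{e,1}\circ\cdots\circ\rho_{e,4D-1}$ for $e=1,2,3$. The free layers are Boolean functions $f$ and $f_{e,r}$, for $1\le r\le4D-1$, and we put $f_{e,0}=f$. At every point $v$ we impose the constraints $f_{e,r}(v)=f_{e,r-1}(\rho_{e,r}v)$. We also impose the passing condition, with $f_{e,4D-1}(v)$ in place of $f(\pi_ev)$. These are $O(D)$ {\em families} of constraints, each with one constraint per point.

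If $\psi$ is satisfiable, then all the constraints can be satisfied. Since the maps $\rho_{e,r}$ are permutations, a violated routing constraint spoils the equality $f_{e,4D-1}(v)=f(\pi_ev)$ for at most one pair $(e,v)$. So if $\psi$ is unsatisfiable, then $\Omega(L^2)$ constraints are violated. Each value of $s$ has $O(DL)$ constraints, and hence $\Omega(L/D)$ values of $s$ have a violated constraint.

{\em Making the constraints uniform.} Flipping coordinate $j$ of $s$ adds or subtracts $2^j$. Extend the layers arbitrarily to first components in $[-L,2L)$. A constraint at $(s,i)$ is then a predicate of at most four bits, which are read at points $(s+a,i')$. Here $a\in\{0,\pm2^j\}$, and $i'$ is either $i$ or $i$ with one coordinate flipped. The layers, the offsets $a$, and the flipped coordinate depend only on the family. The predicate may depend on $(s,i)$, and it ignores the bits that lie outside the cube.

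We store its truth table at the point $(s,i)$ of $16$ fixed layers that belong to the family. All constraints of a family are now the same predicate of at most $20$ bits. Every layer is read by $O(1)$ families. Let $Z$ be the set of pairs of a layer and an offset that are read.

{\em The system.} Let $i_0,\ldots,i_{L-1}$ be a Gray code for $\{0,1\}^D$, so that consecutive elements differ in one coordinate. Bit $r$ of the word $X_{t,u}$ is the value of layer $t$ at $(u,i_r)$. For $z\in Z$ and $0\le r<L$, introduce four variables and the following three rows with address $i_r$, where $\xi_{z,L}$ stands for $0$:
$$\xi_{z,r}+\bar\xi_{z,r}=2^L,\qquad \beta_{z,r}+\bar\beta_{z,r}=1,\qquad \bar\xi_{z,r}+2\xi_{z,r+1}+\beta_{z,r}=2^L.$$
Let $y_z=\xi_{z,0}$. The rows say that $\xi_{z,r}=2\xi_{z,r+1}+\beta_{z,r}$. They are solvable exactly when $y_z<2^L$, and then the variables $\beta_{z,r}$ are the bits of $y_z$.

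For every family and every $i\in\{0,1\}^D$, introduce a variable $\gamma_\alpha$ for each satisfying assignment $\alpha$ of the predicate. Add the row $\sum_\alpha\gamma_\alpha=1$. For every argument $o$ of the predicate, add the row $\beta+\sum_{\alpha:\alpha_o=0}\gamma_\alpha=1$, where $\beta$ is the bit variable read by this argument. All these rows have address $i$. They are solvable exactly when the bits satisfy the predicate.

The first property holds by construction. A value $s$ is accepted exactly when the words that it reads are below $2^L$ and all the constraints at the points $(s,i)$ hold. This gives the second property, where for a word of at least $2^L$ we use its lowest $L$ bits.
\end{proof}

We may assume that $D$ exceeds any fixed constant, as otherwise $\psi$ is decided directly. Let $g=\lceil\sqrt D\rceil$ and $B=2^g$. We pad the address of a row $w$ with zeros and cut it into $g$ blocks of $g$ bits. This gives a vector $e(w)\in\{0,\ldots,B-1\}^g$. The {\em rows of a column} form the multiset in which each row appears according to its coefficient in that column.

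\begin{lemma}\label{lem:colors}
The rows can be given positive integer colors $\chi(w)\le2^{O(\sqrt D)}$ with the following properties. The row of an input variable shares its color with no other row. If a multiset of rows has the same multiset of colors, the same sum of $e(w)$, and the same sum of $\|e(w)\|_2^2$ as the rows of some column, then the two multisets of rows are equal.
\end{lemma}
\begin{proof}
The color of $w$ records its serial number among the rows with its address, and which input variable it contains, if any. It also records the pair $(j,e_j(w))$ for every block $j$ in which $w$ differs from some row that shares a variable with it. There are at most $2\kappa^2$ such blocks, so there are $2^{O(\sqrt D)}$ colors.

Let $w_1,\ldots,w_r$ be the rows of the column. Let $w'_1,\ldots,w'_r$ be the other multiset, ordered so that $\chi(w'_i)=\chi(w_i)$. Let $J$ be the set of blocks on which $w_1,\ldots,w_r$ do not all agree. For $j\in J$, every $w_i$ differs in block $j$ from some other row of the column, so the colors give $e_j(w'_i)=e_j(w_i)$. For $j\notin J$, let $\alpha_j$ be the common value of $e_j(w_i)$. The two equal sums now give $\sum_i\sum_{j\notin J}(e_j(w'_i)-\alpha_j)^2=0$. Thus $w'_i$ and $w_i$ have the same address and the same serial number.
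\end{proof}

\subsection{A two-stage matching problem}
Let $c=D^2$. In our intermediate problem there are $n_0$ {\em bodies}, $n_0$ {\em tags}, and $cn_0$ {\em parts}, each with an integer value. We are also given a set $F$ of integers and a positive integer $R$. A {\em pairing} matches the bodies with the tags, and the resulting pairs are called {\em leaders}. A {\em team} consists of a leader and $c$ parts, and its value is the sum of their values. A pairing {\em serves} $s\in\{0,\ldots,L-1\}$ if all leaders and parts can be divided into teams whose values belong to $F+Rs$.

\begin{lemma}\label{lem:matching}
In time $2^{O(L)}$ we can construct such an instance with $n_0=2^{O(L)}$, and an integer $W\le L\cdot2^{O(\sqrt D)}$, for which the following holds. The number $RL$, the elements of $F$, and the values of all items, leaders and teams have absolute value at most $W$. If $\varphi$ is satisfiable, then some pairing serves every $s$. Otherwise, every pairing leaves $\Omega(L/D)$ values of $s$ unserved.
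\end{lemma}
\begin{proof}
{\em Bodies and tags.} Add an auxiliary layer $0$. Let $n_1$ be $2^L$ times the total number of rows and columns of $A$. For every $u\in[-L,2L)$, create $n_1$ bodies of type $(0,u)$, and $2^L$ bodies of type $(t,u)$ for every layer $t\ge1$. Every body has a {\em mark} $\mu\in\{0,1\}$. For a fixed layer $t$, exactly $X_{t,u}$ bodies of type $(t,u)$ have mark $1$. All other marks are $0$. Tags have values $0$ and $1$, and the number of tags of value $1$ equals the number of bodies in free layers.

A leader is {\em active} if its layer is free and its tag has value $1$, or if its layer is fixed and its mark is $1$. A pairing defines the free word $X_{t,u}$ as the number of active leaders of type $(t,u)$. Every choice of free words in $[0,2^L)$ arises in this way, because layer $0$ has enough bodies to take the surplus tags of value $1$.

For a given $s$, the {\em offset} of a leader of type $(t,u)$ is $a=u-s$. The leader is {\em exposed} if $(t,a)\in Z\cup\{(0,0)\}$. For every $s$ there are exactly $n_2=n_1+2^L|Z|$ exposed leaders.

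{\em Parts and values.} The parts are $b_w$ copies of every row $w$, $n_2$ {\em keys}, and {\em blanks} of value $0$ that bring the number of parts to $cn_0$. Let $E(w)=\sum_{j=1}^ge_j(w)(\kappa B)^{j-1}$ and $R=R_0^{\kappa+4}$. The values are
\begin{align*}
\text{body of type $(t,u)$ and mark $\mu$:}\quad&4t+2\mu+Ru,\\
\text{key:}\quad&R_0,\\
\text{copy of row $w$:}\quad&\|e(w)\|_2^2\,R_0^2+\sum_{i=0}^{\kappa}\chi(w)^iR_0^{3+i}+R\,E(w).
\end{align*}
Choose $R_0=2^{O(\sqrt D)}$ so large that no team has a carry in any of the lowest $\kappa+4$ digits in base $R_0$. The value of a team minus $Rs$ is called its {\em relative value}. It determines the layer, mark and tag of the leader, the number of keys, the sum of $\|e(w)\|_2^2$, the sums of $\chi(w)^i$ for $0\le i\le\kappa$, and the number $a+\sum E(w)$. The sums are over the rows in the team.

A team is {\em legal} if, apart from blanks, it has one of the following forms.
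\begin{enumerate}
\item A leader that is not exposed.
\item An exposed leader of layer $0$, a key, and either no rows or the rows of one column that is not an input column.
\item An exposed leader with $(t,a)=z\in Z$ and a key, together with the row of $y_z$ if the leader is active.
\end{enumerate}
Let $F$ be the set of relative values of all these forms, over all layers, marks, tags, and offsets $|a|<2L$. This set does not depend on $s$. The bound on $W$ follows from $(\kappa B)^g\le L\cdot2^{O(\sqrt D)}$. By Lemma \ref{lem:system}, it remains to prove that $s$ is served if and only if it is accepted.

{\em Accepted implies served.} Let $y$ be a solution of the system for $s$. Every variable is at most $2^L$, so the variables that are not inputs sum to at most $n_1$. For each of their columns, form as many teams of the second form as $y$ prescribes. Give the other exposed leaders of layer $0$ a key and no rows. The remaining leaders get teams of the first and third forms. The number of active leaders with $(t,a)=z$ is $y_z$. Since $Ay=b$, all copies of rows are used. All keys are used as well, and the blanks complete the teams.

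{\em Served implies accepted.} Every team has the same relative value as some legal form, which we call its {\em model}. In particular, it has at most one key. A team with no key has a model of the first form. It therefore has no rows and has the layer and offset of its model, so its leader is not exposed. Hence every exposed leader is in a team with a key. There are $n_2$ keys and $n_2$ exposed leaders, so the teams with keys are exactly the teams with exposed leaders.

Consider such a team and its model. Their leaders have the same layer $t$, mark and tag. They have the same number of rows, which is at most $\kappa$. By Newton's identities, they have the same multiset of colors. If $t=0$, then both offsets are $0$, so the sums of $E(w)$ are equal. These sums have no carries in base $\kappa B$, so the sums of $e(w)$ are equal, and Lemma \ref{lem:colors} shows that the rows are the same. If $t\ne0$, then the model has no row, or one row with a unique color. So the rows are the same, and then the offsets are also the same.

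Thus all teams are legal. Counting the teams of each column gives a solution of $Ay=b$ in which $y_{(t,a)}=X_{t,s+a}$ for all $(t,a)\in Z$.
\end{proof}

\subsection{The scheduling instance}
Let $G=4^\omega$ be the smallest power of $4$ that is at least $100W$. Then $\omega=O(D)$, so $c\ge14\omega$. Let $Q=2c(c+2)+1$. We create the following jobs.
\begin{center}
\begin{tabular}{lll}
\hline
Job & Size & Number\\
\hline
body of value $x$ & $Q(3G/4+x)-c$ & one per body\\
tag of value $x$ & $Q(3G/8+x)$ & one per tag\\
part of value $x$ & $Q(9G/8+x)+1$ & one per part\\
{\em closer} of $f\in F$ & $Q(9G/8-f)$ & $n_0$ for each $f$\\
{\em sand} of level $i$, $0\le i<\omega$ & $Q(G+4^i)$ & $N_i$\\
sand of level $\omega$ & $QG$ & $N_\omega$\\
\hline
\end{tabular}
\end{center}
In the first four lines, a size differs by at most $QG/50$ from $3QG/4$, $3QG/8$, $9QG/8$ and $9QG/8$, respectively. For $0\le s<L$ define
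$$T_s=Q\left((c+2)\cdot\tfrac{9G}8+Rs\right),\qquad P=100(|F|+1)\,n_0\prod_{s'=0}^{L-1}T_{s'},\qquad k_s=P/T_s.$$
The integers $k_s$ are distinct. They lie in $[0.99k_0,k_0]$, and $k_0\ge100(|F|+1)n_0$.

We choose the numbers $N_i$ so that the total size is exactly $P$. The total size of the jobs other than sand is a multiple of $Q$. For $i=0,\ldots,\omega-1$ in turn, choose $N_i\in[4k_0,4k_0+3]$ so that the amount still missing from $P$ is a multiple of $4^{i+1}Q$. The jobs chosen so far have total size at most $\frac54QG\left(\frac{c+1}{100}+5\omega\right)k_0<P$. The missing amount is therefore a positive multiple of $QG$, and it defines $N_\omega$.

Let $m$ be the number of jobs that are not tags. Let $q_m=\frac12$, and $q_{k_s}=\frac1{2L}$ for every $s$. The instance has length $2^{O(LD)}$, and it is constructed in time $2^{O(LD)}$.

\paragraph{Forcing the first stage.}
A partition is {\em proper} if every body shares its bag with exactly one tag and nothing else, and every other job is alone. A proper partition defines a pairing. Its smallest bag has size $QG$ and its largest bag has size $5QG/4$. In particular, $k_s<m$ for every $s$.

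\begin{lemma}\label{lem:proper}
A partition that is not proper has a bag smaller than $QG$ and a bag larger than $5QG/4$.
\end{lemma}
\begin{proof}
Give weight $\frac23$ to bodies, weight $\frac13$ to tags, and weight $1$ to all other jobs. The total weight is $m$. If all bags have weight $1$, then every body is with exactly one tag. This uses all the tags, so the partition is proper.

Otherwise, some bag has weight below $1$ and some bag has weight above $1$. The first contains one body or at most two tags, so it is smaller than $QG$. The second contains a job of weight $1$ and another job, or two bodies, or a body and two tags, or four tags. Its size is at least $(\frac{11}8-\frac4{50})QG>\frac54QG$.
\end{proof}

\paragraph{The second stage.}
The average load in scenario $k_s$ is exactly $T_s$. We now determine when all machines can have this load.

\begin{lemma}\label{lem:exact}
The bags of a proper partition can be assigned to $k_s$ machines so that every load is $T_s$ if and only if its pairing serves $s$.
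\end{lemma}
\begin{proof}
Suppose that all loads are $T_s$. Every bag has size at least $QG$, so a machine has at most $2(c+2)$ bags. Consider a machine with $\alpha$ leaders and $\beta$ parts. Since $Q$ divides $T_s$, it divides $\beta-c\alpha$, and so $\beta=c\alpha$ by the choice of $Q$. As $2(c+1)QG>T_s$, we have $\alpha\le1$. If $\alpha=1$, then the leader and the parts form a team, of value $x$ say. The rest of the load is $Q(9G/8-(x-Rs))$, which is within $QG/50$ of $9QG/8$. It must consist of a single bag. This bag is not sand, because every sand size differs from $9QG/8$ by at least $QG/16$. So it is a closer, and $x-Rs\in F$. Thus $s$ is served.

Conversely, suppose that $s$ is served. Each team, together with the appropriate closer, fills one machine exactly. Put the unused closers on distinct machines among the other $k'=k_s-n_0\ge0.98k_0$ machines. The free space of each of these $k'$ machines is a multiple of $Q$ and is at least $cQG$. The total free space equals the total size of the sand.

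We place the levels $i=0,\ldots,\omega-1$ in turn. Before level $i$, every free space is a multiple of $4^iQ$. Give each machine at most three jobs of level $i$ so that its free space becomes a multiple of $4^{i+1}Q$. This is possible since $N_i\ge3k'$. The sizes of all higher levels are multiples of $4^{i+1}Q$, and the total free space equals the size of the unplaced sand. So the number of remaining jobs of level $i$ is divisible by $4$. Since $N_i\le8k'$, we can place them in sets of four, with at most two sets per machine.

Over all levels, a machine receives at most $11\omega\cdot\frac54QG\le cQG$, so it does not overflow. At the end, every free space is a non-negative multiple of $QG$, and the jobs of level $\omega$ fill the machines exactly.
\end{proof}

\paragraph{The gap.}
Let the {\em target} of scenario $k_s$ be $T_s$. Let the target of scenario $m$ be $5QG/4$ for \pra, and $QG$ for \prb. Let $V$ be the expected target, so $V\le L\cdot2^{O(\sqrt D)}$.

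No solution beats a target. For scenario $k_s$ this holds because $T_s$ is the average load. In scenario $m$, the makespan is at least the size of the largest bag, and the minimum load is at most the size of the smallest bag, so it follows from Lemma \ref{lem:proper}. All sizes are integers, and hence a missed target is missed by at least $1$.

If $\varphi$ is satisfiable, then by Lemmas \ref{lem:matching} and \ref{lem:exact} some proper partition meets all the targets, and $\opt=V$. Suppose that $\varphi$ is unsatisfiable. A partition that is not proper misses the target of scenario $m$, and loses at least $\frac12$. A proper partition misses the targets of $\Omega(L/D)$ scenarios of probability $\frac1{2L}$ each, and loses $\Omega(1/D)$. So every solution is worse than $V$ by $\Omega(1/D)$.

Consequently, a $(1+\eps)$-approximate solution decides $\varphi$, for some $\eps$ with $1/\eps=O(DV)\le L^{1+o(1)}$. Recall that $\log|I|=O(LD)$ and $L^2\le S(\log S)^{O(1)}$. Substituting these bounds gives our main result.

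\begin{theorem}\label{thm:lower}
Let $0<\eta<1$. If \pra\ or \prb\ has an approximation scheme that runs in time $2^{O(\eps^{-2+\eta})}\cdot|I|^{O(\eps^{-1+\eta})}$, then 3-SAT with $S$ clauses can be decided in time $2^{S^{1-\eta/2+o(1)}}$. In particular, under SH neither problem has an EPTAS that runs in time $2^{O(\eps^{-2+\eta})}\cdot|I|^{O(1)}$.
\end{theorem}

\end{document}
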